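\documentclass[aps,pra,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\AEN}{\mathrm{AEN}}
\newcommand{\GHZ}{\mathrm{GHZ}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\nrm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title{Multipartite entanglement conversion for all states with entanglement-nonincreasing operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optimal conversion rates between multipartite entangled states are largely unknown under local operations and classical communication (LOCC). For operations that asymptotically do not increase the relative entropy of entanglement across any bipartition, Streltsov determined the rate between pure states. In this article we determine it for all states, pure or mixed, for any number $N$ of parties and for every tolerated error $\delta$. The rate is the smallest ratio of regularized relative entropies of entanglement over the bipartitions, divided by $1-\delta$. The same law holds with the squashed entanglement or the entanglement of formation as the constrained quantity. It follows that $2^{N-1}-1$ explicit $N$-qubit states generate all $N$-party states reversibly. We also show that the pure-state rates are attained by a much more restricted class of channels: those which, across every bipartition, are exponentially close to an LOCC protocol in diamond norm.
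\end{abstract}

\maketitle

\section{Introduction}

The entangled states distributed in a quantum network are rarely the ones that a given task requires. It is therefore important to know how many copies of a desired state can be obtained from the states at hand. The standard operations for this purpose are local operations and classical communication (LOCC)~\cite{BDSW,HHHH}.

For pure states of two parties the asymptotic rate is the ratio of the entanglement entropies~\cite{BBPS}. With three or more parties, each bipartition gives an upper bound on the rate~\cite{BPRST,SME}, but these bounds are not tight in general. Two GHZ states and a triangle of three singlets have the same entropies, yet they cannot be reversibly interconverted~\cite{Linden}. Allowing operations that preserve the positivity of partial transposes does not make the theory reversible~\cite{IP}. It was recently shown that under LOCC no finite set of states reversibly generates even the pure states of three qubits~\cite{NoREGS}.

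A simpler picture can emerge when the operations are allowed to create a vanishing amount of entanglement. Brand\~ao and Plenio proposed such a theory~\cite{BP1,BP2}. By the generalized quantum Stein's lemma~\cite{HY,Lami}, it is reversible for all bipartite states, which is not the case for strictly non-entangling operations~\cite{LR}. An entanglement battery offers another route to reversibility~\cite{Battery}. In these results a single quantity is constrained. A multipartite system carries one kind of entanglement for each bipartition, and so has the character of a multi-resource theory~\cite{Sparaciari}.

Streltsov~\cite{Streltsov} introduced asymptotically entanglement-nonincreasing (AEN) operations, which constrain the relative entropy of entanglement across all bipartitions at once. He proved that pure states are converted at the rate $\min_T S(\psi^T)/S(\phi^T)$, where $T$ runs over the subsets of parties. For mixed states he obtained an upper bound, and to our knowledge no matching protocol has been found. The generalized Stein's lemma does not directly provide one. It gives a separate optimal test for each bipartition, whereas a single channel has to respect all of them. Optimal quantum tests cannot always be merged: against a composite alternative, the Stein exponent can be strictly smaller than every pairwise exponent~\cite{MSW}.

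In this article we determine the AEN rate between arbitrary multipartite states, together with its exact dependence on the tolerated error. The result holds for several entanglement measures and yields a finite reversible generating set for any number of parties. It also answers two questions raised in~\cite{Streltsov}: the relative entropy of entanglement is not essential for the theory, and AEN operations differ from asymptotically non-entangling ones. We then show that the pure-state rates survive a strong restriction of the operations, in which the channel must be reproducible by LOCC across each bipartition.

Our protocol performs local tomography on a sample and prepares the target state if the outcome is as expected. Tomographic tests of this kind have been used in~\cite{BP2,MR,PG}. The other main tools are the de Finetti reduction of~\cite{CKR} and the Wasserstein continuity of the relative entropy of entanglement, due to Mazzola, Sutter and Renner~\cite{MSR}. The new observation is that one such test certifies the full asymptotic entanglement of its input across all bipartitions simultaneously, and that this is all an AEN conversion needs. The generalized Stein's lemma is not used.

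\section{Preliminaries}\label{sec:prelim}

We consider $N\geq2$ parties holding finite-dimensional systems. Logarithms are to base 2, $h$ is the binary entropy, $S(\rho)$ is the von Neumann entropy and $S(\rho\Vert\tau)$ is the relative entropy. The trace distance is $\frac12\nrm{\rho-\tau}_1$. The diamond norm $\nrm{\Lambda-\Lambda'}_\diamond$ of a difference of channels is the supremum of $\nrm{((\Lambda-\Lambda')\otimes\mathrm{id})[\omega]}_1$ over all states $\omega$ of the input and a reference system. We write $\Phi$ for the projector onto $(\ket{00}+\ket{11})/\sqrt2$ and call this state a singlet.

A \emph{cut} is an unordered bipartition $T|\overline T$ of the parties into nonempty groups, and is labelled by $T$. More generally, let $P$ be a partition into two or more groups, and let $\mathcal S_P$ be the set of mixtures of states that are products across these groups. The relative entropy of entanglement~\cite{VP} and its regularization are
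\begin{equation}
E_{\mathrm r}^P(\rho)=\min_{\tau\in\mathcal S_P}S(\rho\Vert\tau),\qquad
E_\infty^P(\rho)=\lim_{n\to\infty}\frac1nE_{\mathrm r}^P(\rho^{\otimes n}).
\end{equation}
Across a cut $T$ we also use the squashed entanglement $E_{\mathrm{sq}}^T$~\cite{CW}, the entanglement of formation $E_{\mathrm f}^T$, and the LOCC distillable entanglement $E_{\mathrm d}^T$ and entanglement cost $E_{\mathrm c}^T$~\cite{BDSW}. The cost is the regularization of $E_{\mathrm f}^T$~\cite{HHT}, and it vanishes only for separable states~\cite{Yang}. One has $E_{\mathrm d}^T\leq E_\infty^T\leq E_{\mathrm c}^T$, and on a pure state $\psi$ all three equal $S(\psi^T)$~\cite{HHHH}. Throughout, a ratio with vanishing denominator is read as $+\infty$.

We will compare states of $\ell$ copies of a $d$-dimensional system in the quantum Wasserstein distance~\cite{W1}. For a traceless Hermitian operator $X$ it is defined by the norm
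\begin{equation}
\nrm{X}_W=\frac12\min\Big\{\sum_{i=1}^\ell\nrm{X_i}_1:\ X=\sum_{i=1}^\ell X_i,\ X_i=X_i^\dagger,\ \Tr_iX_i=0\Big\},
\end{equation}
where $\Tr_i$ discards the $i$th copy. Let $\bar\omega$ be the average of the single-copy marginals of a state $\omega$, and let $\cN_w[X]=(1-w)X+w\Tr[X]\openone/d$ be the depolarizing channel. We need three standard facts:
\begin{align}
\nrm{\bar\omega-\rho}_1&\leq\frac2\ell\nrm{\omega-\rho^{\otimes\ell}}_W,\label{eq:W1}\\
\nrm{X-\cN_w^{\otimes\ell}[X]}_W&\leq w\ell\nrm{X}_1\quad\text{for Hermitian }X,\label{eq:W2}\\
\nrm{\omega-\rho^{\otimes\ell}}_W&\leq\sqrt{\ell\,S(\omega\Vert\rho^{\otimes\ell})}.\label{eq:W3}
\end{align}
The first holds because only $X_i$ contributes to the $i$th marginal of $X$. The second follows by applying the noise to one copy at a time. For $w=1$ it gives $\nrm{X}_W\leq\ell\nrm{X}_1$ for traceless $X$. The third is the quantum Marton inequality~\cite{W1}. It follows from Pinsker's inequality and the decomposition $\omega-\rho^{\otimes\ell}=\sum_i(\omega_{1\ldots i}-\omega_{1\ldots i-1}\otimes\rho)\otimes\rho^{\otimes(\ell-i)}$.

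\section{Asymptotically entanglement-nonincreasing operations}

It is convenient to leave the choice of the entanglement measure open. We call a finite, nonnegative function $E$ on $N$-party states \emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(A1)] $E$ is convex, subadditive under tensor products, and zero on fully separable states. In particular, $E^\reg(\rho)=\lim_nE(\rho^{\otimes n})/n=\inf_nE(\rho^{\otimes n})/n$ exists.
\item[(A2)] $E$ does not increase on average under $N$-party LOCC.
\item[(A3)] $E^\reg(\rho)=0$ implies $E(\rho)=0$.
\item[(A4)] For every $\rho$ and $\gamma>0$ there is $\theta>0$ such that, for all $\ell$, the condition $\nrm{\omega-\rho^{\otimes\ell}}_W\leq\theta\ell$ implies $E(\omega)\geq\ell(E^\reg(\rho)-\gamma)$.
\end{enumerate}
Proposition~\ref{prop:admissible} shows that $E_{\mathrm r}^P$, $E_{\mathrm{sq}}^T$ and $E_{\mathrm f}^T$ are admissible for all $P$ and $T$.

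Let $\cE$ be a finite, nonempty family of admissible measures. The \emph{slack} of a channel $\Lambda$ is the largest increase that it can cause,
\begin{equation}
\varepsilon(\Lambda)=\max_{E\in\cE}\ \sup_\omega\ \big\{E(\Lambda[\omega])-E(\omega)\big\},
\end{equation}
where $\omega$ runs over all input states. For $0\leq\delta<1$, we define $R^\delta_\cE(\rho\to\sigma)$ as the supremum of all $r$ for which there are channels $\Lambda_n$ with
\begin{equation}
\lim_{n\to\infty}\varepsilon(\Lambda_n)=0,\qquad
\limsup_{n\to\infty}\frac12\nrm{\Lambda_n[\rho^{\otimes n}]-\sigma^{\otimes\lfloor rn\rfloor}}_1\leq\delta.
\end{equation}
The AEN operations of~\cite{Streltsov} correspond to the family of $E_{\mathrm r}^T$ over all cuts. For this family we write $R^\delta_\AEN$, and $R_\AEN=R^0_\AEN$. The definition in~\cite{Streltsov} only asks for arbitrarily small error along a subsequence of block lengths. Our upper bound covers subsequences, so the two definitions give the same rate.

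Both directions of our main result rest on one estimate, proved in Proposition~\ref{prop:main}. For every state $\rho$ and every $\gamma>0$ there are $c>0$ and measurement operators $0\leq Q_n\leq\openone$ such that, for all large $n$,
\begin{align}
\Tr[Q_n\rho^{\otimes n}]&\geq1-2^{-cn},\label{eq:accept}\\
E(\omega)&\geq n\big(E^\reg(\rho)-\gamma\big)\Tr[Q_n\omega]-2^{-cn}\quad\text{for all }E\in\cE\text{ and all states }\omega.\label{eq:certify}
\end{align}
Applied to the target state, it gives the following bound.

\begin{prop}\label{prop:upper}
Let $\Lambda_n$ be channels with $\varepsilon(\Lambda_n)=o(n)$ and
$\liminf_n\frac12\Vert\Lambda_n[\rho^{\otimes n}]-\sigma^{\otimes\lfloor rn\rfloor}\Vert_1\leq\delta$. Then
$(1-\delta)\,r\,E^\reg(\sigma)\leq E^\reg(\rho)$ for every $E\in\cE$.
\end{prop}
\begin{proof}
We may assume $r>0$ and $E^\reg(\sigma)>0$. Let $m=\lfloor rn\rfloor$ and $0<\gamma<E^\reg(\sigma)$, and let $Q_m'$ satisfy Eqs.~(\ref{eq:accept}) and~(\ref{eq:certify}) for $\sigma$. Along a subsequence we have $\Tr[Q_m'\Lambda_n[\rho^{\otimes n}]]\geq1-\delta-o(1)$. Hence
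\begin{equation}
E(\rho^{\otimes n})+o(n)\geq E(\Lambda_n[\rho^{\otimes n}])\geq m\big(E^\reg(\sigma)-\gamma\big)\big(1-\delta-o(1)\big)-o(1).
\end{equation}
Dividing by $n$, and letting first $n\to\infty$ and then $\gamma\to0$, proves the claim.
\end{proof}

For $\delta=0$ and the relative entropy of entanglement, this is the upper bound of~\cite{Streltsov}.

\section{AEN conversion of arbitrary multipartite states}

We can now state the main result, which says that the bound is always attained.

\begin{thm}\label{thm:main}
For any two $N$-party states $\rho$ and $\sigma$ and any $0\leq\delta<1$,
\begin{equation}
R^\delta_\AEN(\rho\to\sigma)=\frac1{1-\delta}\,\min_T\frac{E_\infty^T(\rho)}{E_\infty^T(\sigma)}.\label{eq:main}
\end{equation}
More generally, for every finite, nonempty family $\cE$ of admissible measures,
\begin{equation}
R^\delta_\cE(\rho\to\sigma)=\frac1{1-\delta}\,\min_{E\in\cE}\frac{E^\reg(\rho)}{E^\reg(\sigma)}.\label{eq:general}
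\end{equation}
Every smaller rate is achieved, for some $c>0$ and all large $n$, with slack at most $2^{-cn}$ and error at most $\delta+2^{-cn}$.
\end{thm}
\begin{proof}
It suffices to prove Eq.~(\ref{eq:general}), whose upper bound is Proposition~\ref{prop:upper}. Let $r>0$ be smaller than its right-hand side, and put $m=\lfloor rn\rfloor$. Choose $\gamma>0$ such that $(1-\delta)rE^\reg(\sigma)<E^\reg(\rho)-\gamma$ for all $E\in\cE$ with $E^\reg(\sigma)>0$. For these measures and all large $n$,
\begin{equation}
(1-\delta)E(\sigma^{\otimes m})\leq n\big(E^\reg(\rho)-\gamma\big).\label{eq:budget}
\end{equation}
Let $Q_n$ satisfy Eqs.~(\ref{eq:accept}) and~(\ref{eq:certify}), let $\mu$ be a fully product state, and define the channel
\begin{equation}
\Lambda_n[X]=(1-\delta)\Tr[Q_nX]\,\sigma^{\otimes m}+\Tr\big[(\openone-(1-\delta)Q_n)X\big]\,\mu.\label{eq:channel}
\end{equation}
By Eq.~(\ref{eq:accept}), its error on $\rho^{\otimes n}$ is at most $\delta+2^{-cn}$. For any input state $\omega$, convexity gives
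\begin{equation}
E(\Lambda_n[\omega])\leq(1-\delta)\Tr[Q_n\omega]\,E(\sigma^{\otimes m}).
\end{equation}
If $E^\reg(\sigma)=0$, the right-hand side vanishes by (A3) and subadditivity. Otherwise it is at most $E(\omega)+2^{-cn}$, by Eqs.~(\ref{eq:budget}) and~(\ref{eq:certify}). Thus $\varepsilon(\Lambda_n)\leq2^{-cn}$.
\end{proof}

For pure states and $\delta=0$, Eq.~(\ref{eq:main}) reduces to the theorem of~\cite{Streltsov}. In general it shows that two states, each entangled across some cut, are reversibly interconvertible exactly when their vectors $(E_\infty^T)_T$ are proportional. For example, an $N$-qubit GHZ state that suffers a phase flip with probability $p\neq1/2$ has $E_\infty^T=1-h(p)$ across every cut. It can thus be converted into noiseless GHZ states at the rate $1-h(p)$ and recovered without loss.

The dependence on $\delta$ separates AEN operations from the asymptotically non-entangling operations of~\cite{BP1}. The latter map each separable state $\tau$ to a state with $\Lambda_n[\tau]\leq(1+o(1))\tau'$ for some separable $\tau'$. There is a separable $\tau$ with $\Phi^{\otimes n}\leq2^n\tau$, and every separable $\tau'$ obeys $\Tr[\Phi^{\otimes m}\tau']\leq2^{-m}$. These operations therefore turn $n$ singlets into $m$ singlets with fidelity at most $(1+o(1))2^{n-m}$, so their error tends to one at any rate above 1. AEN operations reach every rate below $1/(1-\delta)$ with error $\delta$. Hence not every AEN sequence is asymptotically non-entangling. A similar linear trade-off between rate and fidelity occurs in correlated catalysis~\cite{MPS,PG}.

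Other choices of $\cE$ give further exactly solvable theories. If the squashed entanglement or the entanglement of formation is constrained across all cuts, the rates at vanishing error are
\begin{equation}
\min_T\frac{E_{\mathrm{sq}}^T(\rho)}{E_{\mathrm{sq}}^T(\sigma)}\qquad\text{and}\qquad
\min_T\frac{E_{\mathrm c}^T(\rho)}{E_{\mathrm c}^T(\sigma)},
\end{equation}
respectively. For two parties, each of these theories is reversible on all entangled states. It was also noted in~\cite{Streltsov} that AEN operations may create entanglement that is invisible across every cut. This is prevented by including $E_{\mathrm r}^P$ for all partitions $P$, and the rate is then $\min_PE_\infty^P(\rho)/E_\infty^P(\sigma)$.

We next turn to reversible entanglement generating sets~\cite{BPRST}. In~\cite{Streltsov}, singlets were shown to form such a set for tripartite pure states. Theorem~\ref{thm:main} gives one for all states of any number of parties. Let $M=2^{N-1}-1$ be the number of cuts, let $\GHZ$ be the $N$-qubit GHZ state, and let $\ket T$ be the basis vector with ones exactly on $T$. For each cut define
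\begin{equation}
\chi_T=\frac1M\Big(\GHZ+\sum_{T'\neq T}\pi_{T'}\Big),\qquad
\pi_T=\frac12\Big(\ket T\!\bra T+\ket{\overline T}\!\bra{\overline T}\Big),
\end{equation}
where the sum runs over the other cuts. These states belong to the family of D\"ur and Cirac~\cite{DC}. For nonnegative integers $k=(k_T)$ we write $\chi[k]=\bigotimes_T\chi_T^{\otimes k_T}$.

\begin{prop}\label{prop:regs}
Let $\rho$ be any $N$-party state and $j\geq1$ an integer. Put $k_T^-=\lfloor jME_\infty^T(\rho)\rfloor$ and $k_T^+=\lceil jME_\infty^T(\rho)\rceil$. Then
\begin{equation}
R_\AEN\big(\rho^{\otimes j}\to\chi[k^-]\big)\geq1,\qquad R_\AEN\big(\chi[k^+]\to\rho^{\otimes j}\big)\geq1.
\end{equation}
\end{prop}
\begin{proof}
Across a cut $T'$, the state $(\GHZ+\pi_{T'})/2$ is locally isometric to the separable two-qubit state $\Phi/2+(\ket{01}\!\bra{01}+\ket{10}\!\bra{10})/4$. Hence $\chi_T$ is separable across every cut $T'\neq T$.

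Across $T$, let each side check whether its qubits lie in the span of $\ket{0\ldots0}$ and $\ket{1\ldots1}$. The GHZ component passes on both sides, while each $\pi_{T'}$ with $T'\neq T$ fails on at least one. This produces a singlet with probability $1/M$, so $E_{\mathrm d}^T(\chi_T)\geq1/M$. Convexity of $E_{\mathrm f}^T$ gives $E_{\mathrm c}^T(\chi_T)\leq1/M$. Since separable factors can be created and discarded by LOCC, we obtain
\begin{equation}
E_{\mathrm d}^T(\chi[k])=E_\infty^T(\chi[k])=E_{\mathrm c}^T(\chi[k])=k_T/M.\label{eq:chi}
\end{equation}
The claim now follows from Theorem~\ref{thm:main} and $E_\infty^T(\rho^{\otimes j})=jE_\infty^T(\rho)$.
\end{proof}

A full cycle loses at most one copy of each generator per $j$ copies of $\rho$, so the loss per copy vanishes as $j\to\infty$. No smaller set has this property. Indeed, the generators that are reversibly equivalent to $\chi_T$ must have $E_\infty^{T'}=0$ for all $T'\neq T$, and one of them must have $E_\infty^T>0$. Each cut thus needs a generator of its own.

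\section{Operations that are LOCC across every cut}

The AEN condition refers to the values of an entanglement measure and says nothing about how a channel is implemented. We now impose an operational condition instead. A sequence $\Lambda_n$ is \emph{cutwise LOCC} if there is $c>0$ such that, for every cut $T$, there are LOCC channels $\Lambda_n^T$ between the two groups $T$ and $\overline T$ with
\begin{equation}
\nrm{\Lambda_n-\Lambda_n^T}_\diamond\leq2^{-cn}
\end{equation}
for all large $n$. However the parties are divided into two laboratories, the channel can then be reproduced by LOCC on all inputs, including inputs entangled with other systems. This class is closed under composition and tensor products. By asymptotic continuity of $E_{\mathrm r}^T$~\cite{Winter16}, its members are AEN whenever the output dimension grows at most exponentially.

Let $R_{\mathrm{cut}}$ be the conversion rate of this class at vanishing error, and let $R^T_{\mathrm{LOCC}}$ be the bipartite LOCC rate across $T$.

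\begin{thm}\label{thm:cut}
For any two $N$-party states,
\begin{equation}
\min_T\frac{E_{\mathrm d}^T(\rho)}{E_{\mathrm c}^T(\sigma)}\leq R_{\mathrm{cut}}(\rho\to\sigma)\leq\min_TR^T_{\mathrm{LOCC}}(\rho\to\sigma).\label{eq:cut}
\end{equation}
Both bounds are equalities if at least one of the two states is pure. In particular, for two pure states,
\begin{equation}
R_{\mathrm{cut}}(\psi\to\phi)=\min_T\frac{S(\psi^T)}{S(\phi^T)}.\label{eq:cutpure}
\end{equation}
\end{thm}
\begin{proof}
If $\Lambda_n$ achieves a rate, then so does each $\Lambda_n^T$. This gives the upper bound. The lower bound is Proposition~\ref{prop:simulation}.

Composing a conversion with distillation or with dilution shows that $R^T_{\mathrm{LOCC}}(\rho\to\sigma)$ is at most $E_{\mathrm d}^T(\rho)/E_{\mathrm d}^T(\sigma)$ and at most $E_{\mathrm c}^T(\rho)/E_{\mathrm c}^T(\sigma)$. If $\sigma$ is pure, the first ratio equals $E_{\mathrm d}^T(\rho)/E_{\mathrm c}^T(\sigma)$. If $\rho$ is pure, the second one does.
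\end{proof}

For pure states, the additional power of AEN operations is therefore not needed. In particular, GHZ and $W$ states are reversibly interconvertible by cutwise LOCC, and so are two GHZ states and a triangle of singlets. By Eq.~(\ref{eq:chi}), Proposition~\ref{prop:regs} also holds for $R_{\mathrm{cut}}$ when $\rho$ is pure.

Equation~(\ref{eq:cutpure}) further shows that the pure-state theory does not depend on the measure. Let $E$ be any bipartite LOCC monotone that equals $\log D$ on maximally entangled states of Schmidt rank $D$. Suppose that its values on $D'$-dimensional states at trace distance $x$ differ by at most $Cx\log D'+f(x)$, where $f(x)\to0$ as $x\to0$. Comparing $\Lambda_n$ with $\Lambda_n^T$ shows that the cutwise LOCC protocols above increase $E$ by a vanishing amount across every cut. Conversely, $E(\psi^{\otimes n})/n\to S(\psi^T)$ for every such measure~\cite{DHR}, so monotonicity and continuity exclude higher rates. Operations that asymptotically do not increase $E$ thus have the rate~(\ref{eq:cutpure}) as well.

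It is natural to ask whether the exponentially small tolerances in Theorems~\ref{thm:main} and~\ref{thm:cut} can be removed. The following robustness argument, in the spirit of~\cite{LR}, shows that they cannot. Let $\Delta=\Phi^{AB}\otimes\Phi^{AC}\otimes\Phi^{BC}$ be the triangle of singlets.

\begin{prop}\label{prop:slack}
Suppose that, for each of the three cuts, a tripartite channel $\Lambda$ maps every separable state to within trace distance $x$ of a state separable across the same cut. Then
\begin{equation}
F:=\Tr\big[\Delta^{\otimes m}\Lambda[\GHZ^{\otimes n}]\big]\leq4^{-m}+2^{n-3m}+2^{n+1}x.
\end{equation}
\end{prop}
\begin{proof}
Put $D=2^n$ and $K=2^m$. The state $\tau=\sum_{i\neq j}\ket{ijj}\!\bra{ijj}/(D(D-1))$ is fully separable. The state $X=(\GHZ^{\otimes n}+(D-1)\tau)/D$ is separable across $A|BC$, since it is the average over independent uniform phases of the projectors onto
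$D^{-1}\sum_ie^{\mathrm i\varphi_i}\ket i\otimes\sum_je^{-\mathrm i\varphi_j}\ket{jj}$.

Let $\Pi$ project onto $m$ singlets between $B$ and $C$, and put $W=\Delta^{\otimes m}-K^{-2}\Pi$. A separable state has overlap at most $K^{-2}$ with $2m$ singlets, so $W$ has nonpositive expectation on states separable across $A|BC$. Its spectrum lies in an interval of length one, and hence $\Tr[W\Lambda[X]]\leq x$. The cut $B|AC$ similarly gives $\Tr[\Pi\Lambda[\tau]]\leq K^{-1}+x$. Therefore
\begin{equation}
Dx\geq\Tr\big[W\Lambda[\GHZ^{\otimes n}]\big]+(D-1)\Tr\big[W\Lambda[\tau]\big]\geq F-K^{-2}-DK^{-2}(K^{-1}+x),
\end{equation}
which implies the claim.
\end{proof}

Our theorems give the rate $1/2$ for $\GHZ\to\Delta$. If the diamond-norm tolerance were $o(2^{-n})$, the rate would be at most $1/3$. By Pinsker's inequality, the same is true for an AEN slack of $o(4^{-n})$. An exponential decay of the tolerance is thus the fastest that is possible in general.

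\section{Methods}

This section proves the estimates used above, with Propositions~\ref{prop:main} and~\ref{prop:simulation} as the goals. Both use the same test, which we describe first.

Let $\rho$ act on a space of total dimension $d$. Fix an informationally complete measurement $\{M_x\}_{x=1}^J$ on this space which is a product of local measurements. There is a constant $\kappa$ such that $\nrm X_1\leq\kappa\sum_x|\Tr[M_xX]|$ for all Hermitian $X$. For a parameter $0<t\leq1/4$, the parties act on $n$ copies as follows.
\begin{enumerate}
\item They permute the copies uniformly at random, using shared randomness.
\item They measure the first $\lceil tn\rceil$ copies and compute the frequencies $f_x$ of the outcomes.
\item They accept if $\sum_x|f_x-\Tr[M_x\rho]|\leq t/(2\kappa)$, and keep the remaining $\ell=n-\lceil tn\rceil$ copies.
\end{enumerate}
This is an $N$-party LOCC protocol. For large $n$ we have $\ell\geq(1-2t)n\geq n/2$. Let $\cA_n$ be the completely positive map from $n$ to $\ell$ copies that describes acceptance, and define $Q_n$ by $\Tr[Q_nX]=\Tr\cA_n[X]$. Let $B$ be the set of states $\tau$ with $\nrm{\tau-\rho}_1\leq t$.

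\begin{prop}\label{prop:test}
There are $0<b\leq t$ and a probability measure $\nu$ on single-copy states such that the following holds for all large $n$, with $g_n=(n+1)^{d^2}$ and $\xi=\int\tau^{\otimes\ell}\,d\nu(\tau)$. The test obeys $\Tr[Q_n\rho^{\otimes n}]\geq1-2^{-bn}$, and every state $\omega$ on $n$ copies obeys
\begin{equation}
\cA_n[\omega]\leq g_n\Big(\int_B\tau^{\otimes\ell}\,d\nu(\tau)+2^{-bn}\xi\Big).\label{eq:domination}
\end{equation}
\end{prop}
\begin{proof}
Consider an input $\tau^{\otimes n}$. By Hoeffding's inequality, the event $\sum_x|f_x-\Tr[M_x\tau]|>t/(2\kappa)$ has probability at most $2J\exp(-nt^3/(2\kappa^2J^2))$. This is at most $2^{-bn}$ for a suitable $0<b\leq t$ and all large $n$. The event occurs whenever the test rejects $\tau=\rho$, and whenever it accepts some $\tau\notin B$. This proves the first claim, and shows that $\cA_n[\tau^{\otimes n}]\leq2^{-bn}\tau^{\otimes\ell}$ for $\tau\notin B$. For $\tau\in B$ we have $\cA_n[\tau^{\otimes n}]\leq\tau^{\otimes\ell}$.

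Because of the first step of the test, we may assume that $\omega$ is permutation invariant. Every such state satisfies $\omega\leq g_n\int\tau^{\otimes n}\,d\nu(\tau)$, where $\nu$ is the Hilbert--Schmidt measure~\cite{CKR}. Applying $\cA_n$ gives Eq.~(\ref{eq:domination}).
\end{proof}

We next show that the copies which remain after acceptance are close to $\rho^{\otimes\ell}$ in the Wasserstein distance. Related de Finetti statements appear in~\cite{MR,Universal}. We need a version that is uniform over all inputs, down to exponentially small acceptance probabilities.

\begin{prop}\label{prop:wasserstein}
For all large $n$ and all states $\omega$ with $p=\Tr[Q_n\omega]\geq2^{-bn/2}$, the state $\omega_\acc=\cA_n[\omega]/p$ satisfies
\begin{equation}
\nrm{\omega_\acc-\rho^{\otimes\ell}}_W\leq5\sqrt d\,t^{1/4}\,\ell.
\end{equation}
\end{prop}
\begin{proof}
Put $w=\sqrt t$ and $\rho_w=\cN_w[\rho]\geq(w/d)\openone$. For $\tau\in B$ we have $\cN_w[\tau]\leq\rho_w+t\openone\leq(1+dw)\rho_w$. Equation~(\ref{eq:domination}) then gives
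\begin{equation}
\zeta:=\cN_w^{\otimes\ell}[\omega_\acc]\leq Y+Z,\qquad Y=g_n2^{bn/2}(1+dw)^\ell\rho_w^{\otimes\ell},
\end{equation}
where $Z\geq0$ and $\Tr Z\leq\eta_n:=g_n2^{-bn/2}\to0$.

We remove $Z$ by the smoothing argument of~\cite{DR}. The operator $G=Y^{1/2}(Y+Z)^{-1/2}$ is a contraction with $G\zeta G^\dagger\leq Y$. Its Hermitian part $G_{\mathrm h}$ obeys $G_{\mathrm h}\leq\openone$, so
\begin{equation}
1-\Tr[G_{\mathrm h}\zeta]\leq\Tr[(\openone-G_{\mathrm h})(Y+Z)]=\Tr[Y+Z]-\Tr[Y^{1/2}(Y+Z)^{1/2}]\leq\eta_n.
\end{equation}
A purification $\ket v$ of $\zeta$ thus has $|\bra vG\ket v|\geq1-\eta_n$. Consequently the state $\zeta'=G\zeta G^\dagger/\Tr[G\zeta G^\dagger]$ satisfies
\begin{equation}
\nrm{\zeta-\zeta'}_1\leq2\sqrt{2\eta_n},\qquad\zeta'\leq(1-\eta_n)^{-2}Y.
\end{equation}
Using $bn/2\leq t\ell$ and $t\leq dw$, we obtain for large $n$
\begin{equation}
S(\zeta'\Vert\rho_w^{\otimes\ell})\leq\ell\log(1+dw)+\frac{bn}2+\log\frac{g_n}{(1-\eta_n)^2}\leq2dw\ell+2t\ell\leq4dw\ell.
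\end{equation}
Now apply the triangle inequality along the states $\omega_\acc$, $\zeta$, $\zeta'$, $\rho_w^{\otimes\ell}$, $\rho^{\otimes\ell}$. Equations~(\ref{eq:W2}) and~(\ref{eq:W3}) give
\begin{equation}
\nrm{\omega_\acc-\rho^{\otimes\ell}}_W\leq\ell\big(w+2\sqrt{2\eta_n}+2\sqrt{dw}+w\big).
\end{equation}
Since $w\leq\sqrt{dw}$, this is at most $5\ell\sqrt{dw}$ for large $n$. The threshold on $n$ does not depend on $\omega$.
\end{proof}

The key estimate behind Theorem~\ref{thm:main} now follows.

\begin{prop}\label{prop:main}
Let $\cE$ be a finite family of admissible measures, let $\rho$ be a state and let $\gamma>0$. For sufficiently small $t$ there is $c>0$ such that the operators $Q_n$ satisfy Eqs.~(\ref{eq:accept}) and~(\ref{eq:certify}) for all large $n$.
\end{prop}
\begin{proof}
Choose $\theta$ such that (A4) holds for $\rho$ and all $E\in\cE$, with $\gamma/2$ in place of $\gamma$. Let $t$ be so small that $5\sqrt d\,t^{1/4}\leq\theta$ and $2tE^\reg(\rho)\leq\gamma/2$ for all $E\in\cE$. Put $c=b/3$. Equation~(\ref{eq:accept}) follows from Proposition~\ref{prop:test}.

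Equation~(\ref{eq:certify}) is trivial if $E^\reg(\rho)\leq\gamma$, so assume otherwise, and let $p=\Tr[Q_n\omega]$. If $p<2^{-bn/2}$, then $pnE^\reg(\rho)\leq2^{-cn}$ for large $n$, and the inequality holds because $E(\omega)\geq0$. If $p\geq2^{-bn/2}$, we use (A2), followed by Proposition~\ref{prop:wasserstein} and (A4):
\begin{equation}
E(\omega)\geq pE(\omega_\acc)\geq p(1-2t)n\big(E^\reg(\rho)-\gamma/2\big)\geq pn\big(E^\reg(\rho)-\gamma\big).
\end{equation}
This completes the proof.
\end{proof}

We still have to check that the measures of interest are admissible. Property (A4) for $E_{\mathrm r}^P$ is due to~\cite{MSR}, and we include the short argument for the direction that we use.

\begin{prop}\label{prop:admissible}
The measures $E_{\mathrm r}^P$, $E_{\mathrm{sq}}^T$ and $E_{\mathrm f}^T$ are admissible for every partition $P$ and every cut $T$.
\end{prop}
\begin{proof}
Properties (A1) and (A2) are standard~\cite{VP,CW,BDSW}. Property (A3) is proved in~\cite{Piani} for $E_{\mathrm r}^P$ and in~\cite{Yang} for $E_{\mathrm f}^T$. For $E_{\mathrm{sq}}^T$ it follows from additivity. To prove (A4), let $\nrm{\omega-\rho^{\otimes\ell}}_W\leq\theta\ell$ with $0<\theta<1$.

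\emph{Relative entropy of entanglement.} Let $\tau\in\mathcal S_P$ be optimal for $\omega$, and put $\tau'=\cN_\theta^{\otimes\ell}[\tau]$ and $\omega'=\cN_\theta^{\otimes\ell}[\omega]$. The state $\tau'$ has full rank and lies in $\mathcal S_P$. For each copy $i$,
\begin{equation}
\frac\theta d\,\openone_i\otimes\Tr_i\tau'\leq\tau'\leq d\,\openone_i\otimes\Tr_i\tau',
\end{equation}
where the left inequality comes from the noise and the right one holds for every state. Since the logarithm is operator monotone, $\log\tau'$ differs from $\openone_i\otimes\log\Tr_i\tau'$ by at most $\log(d/\theta)$ in operator norm. It follows that $|\Tr[X\log\tau']|\leq2\log(d/\theta)\nrm X_W$ for traceless Hermitian $X$.

Take $X=\omega'-\rho^{\otimes\ell}$, for which $\nrm X_W\leq2\theta\ell$ by Eq.~(\ref{eq:W2}). Data processing, together with subadditivity and concavity of the entropy, gives
\begin{align}
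\ell E_\infty^P(\rho)\leq S(\rho^{\otimes\ell}\Vert\tau')
&=S(\omega'\Vert\tau')+S(\omega')-\ell S(\rho)+\Tr[X\log\tau']\nonumber\\
&\leq E_{\mathrm r}^P(\omega)+\ell\big[S(\overline{\omega'})-S(\rho)+4\theta\log(d/\theta)\big].
\end{align}
By Eq.~(\ref{eq:W1}) we have $\Vert\overline{\omega'}-\rho\Vert_1\leq4\theta$. The last bracket is therefore smaller than $\gamma$ for small $\theta$, independently of $\ell$ and $\omega$.

\emph{Squashed entanglement.} Superadditivity and convexity~\cite{CW} give $E_{\mathrm{sq}}^T(\omega)\geq\ell E_{\mathrm{sq}}^T(\bar\omega)$. Equation~(\ref{eq:W1}) and continuity~\cite{AF} then imply (A4).

\emph{Entanglement of formation.} Here we use a recent theorem~\cite[Eq.~(24)]{PG}, obtained independently in~\cite{CostOthers}. It states that a permutation-invariant state $\Omega$ of $\ell$ bipartite systems, with single-copy marginal $\bar\Omega$, satisfies $E_{\mathrm c}(\Omega)\geq\ell E_{\mathrm c}(\bar\Omega)$. Let $\Omega$ be obtained from $\omega$ by a random permutation, which is LOCC. Then $E_{\mathrm f}^T(\omega)\geq E_{\mathrm c}^T(\Omega)\geq\ell E_{\mathrm c}^T(\bar\omega)$, and (A4) follows from Eq.~(\ref{eq:W1}) and the continuity of $E_{\mathrm c}$~\cite{Winter16}.
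\end{proof}

For Theorem~\ref{thm:cut} we need bipartite distillation and dilution with exponentially small error. Such statements are known, see~\cite{Datta,Tirone} for distillation and~\cite{HHT,PG} for dilution. We derive the precise forms that we use.

\begin{prop}\label{prop:bipartite}
Let $\rho$ and $\sigma$ be bipartite states.
\begin{enumerate}
\item[(i)] If $0<v<E_{\mathrm d}(\rho)$, there are $t_0,c_1>0$ and LOCC channels $\cD_\ell$ with
$\Tr[\Phi^{\otimes\lceil v\ell\rceil}\cD_\ell[\tau^{\otimes\ell}]]\geq1-2^{-c_1\ell}$
for all large $\ell$ and all states $\tau$ with $\nrm{\tau-\rho}_1\leq t_0$.
\item[(ii)] If $r>0$ and $u>rE_{\mathrm c}(\sigma)$, there are $c_2>0$ and LOCC channels $\mathcal P_n$ with
$\Vert\mathcal P_n[\Phi^{\otimes\lfloor un\rfloor}]-\sigma^{\otimes\lfloor rn\rfloor}\Vert_1\leq2^{-c_2n}$
for all large $n$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Choose $v<v'<E_{\mathrm d}(\rho)$ and $0<y<1/4$ with $v'(1-h(2y)-5y)>v$. For some $k$ there is an LOCC channel which turns $\rho^{\otimes k}$ into $q\geq v'k$ singlets with fidelity at least $1-y/2$. With $t_0=y/k$, its fidelity on $\tau^{\otimes k}$ is at least $1-y$.

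Apply this channel to $L=\lfloor\ell/k\rfloor$ blocks, and twirl each output pair with a random bilateral Pauli operation. The result is a mixture of products of Bell states, labelled by a string of $2qL$ bits. The blocks are independent, and each carries an error with probability at most $y$. Except with probability $e^{-2y^2L}$, at most $2yL$ blocks carry an error. There are at most $2^{qL(h(2y)+4y)}$ strings of this kind.

The hashing protocol~\cite{BDSW} sacrifices $j$ pairs to learn $j$ random parities. A given wrong string reproduces these parities, while differing on the remaining pairs, with probability at most $2^{-j}$. With $j=\lceil qL(h(2y)+5y)\rceil$, the errors are therefore corrected except with an additional probability $2^{-yqL}$. The protocol does not depend on $\tau$, and it leaves $qL-j\geq\lceil v\ell\rceil$ pairs for large $\ell$.

(ii) Since $E_{\mathrm c}$ is the regularization of $E_{\mathrm f}$, there are $k$ and a finite pure-state decomposition $\sigma^{\otimes k}=\sum_ip_i\phi_i$ whose average entanglement entropy $s$ obeys $rs<uk$. Let $\lambda_{ij}$ be the nonzero squared Schmidt coefficients of $\phi_i$, and let $L=\lceil\lfloor rn\rfloor/k\rceil$.

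Alice draws labels $i_1,\ldots,i_L$ independently from $p$, announces them, and prepares $\bigotimes_a\phi_{i_a}$ in her laboratory. She projects Bob's share onto the Schmidt vectors with $\prod_a\lambda_{i_aj_a}\geq2^{-\lfloor un\rfloor}$. There are at most $2^{\lfloor un\rfloor}$ of them, so she can teleport the result. Averaged over the labels, the projection fails with the probability that $-\sum_a\log\lambda_{i_aj_a}$ exceeds $\lfloor un\rfloor$. This is a sum of $L$ bounded independent variables with mean $s$, so the probability is exponentially small by Hoeffding's inequality. The gentle measurement lemma~\cite{Winter99} gives the claim, once surplus copies are discarded.
\end{proof}

Finally, we show that the channel of Eq.~(\ref{eq:channel}) can be simulated across each cut.

\begin{prop}\label{prop:simulation}
Let $0<r<\min_TE_{\mathrm d}^T(\rho)/E_{\mathrm c}^T(\sigma)$ and $m=\lfloor rn\rfloor$. For sufficiently small $t$, the channels $\Lambda_n$ of Eq.~(\ref{eq:channel}) with $\delta=0$ are cutwise LOCC. They convert $\rho^{\otimes n}$ into $\sigma^{\otimes m}$ with error at most $2^{-bn}$.
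\end{prop}
\begin{proof}
The error bound follows from Proposition~\ref{prop:test}. If $\sigma$ is separable across a cut, then $\Lambda_n$ is itself LOCC across that cut. For every other cut $T$, choose $u$ and $v$ with $rE_{\mathrm c}^T(\sigma)<u<v<E_{\mathrm d}^T(\rho)$, and take $\cD_\ell$ and $\mathcal P_n$ from Proposition~\ref{prop:bipartite}. As there are finitely many cuts, a single $t$ satisfies $t\leq t_0$ and $(1-2t)v\geq u$ for all of them. We let $\cD_\ell$ discard all but $\lfloor un\rfloor$ of its output pairs, and write $\Pi=\Phi^{\otimes\lfloor un\rfloor}$.

Define $\Lambda_n^T$ as follows. The two groups run the test. If it rejects, they prepare $\mu$. If it accepts, they apply $\cD_\ell$ and then $\mathcal P_n$. This is LOCC across $T$.

Let $\omega$ be any state of the input and a reference system $R$, and put $\Xi=(\cD_\ell\circ\cA_n\otimes\mathrm{id})[\omega]$. The reject branches of $\Lambda_n$ and $\Lambda_n^T$ coincide. Their accept branches produce $\sigma^{\otimes m}\otimes\Xi^R$ and $(\mathcal P_n\otimes\mathrm{id})[\Xi]$, respectively. The weight of $\Xi$ outside $\Pi$ depends only on the input marginal of $\omega$. By Eq.~(\ref{eq:domination}) and Proposition~\ref{prop:bipartite}(i),
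\begin{equation}
\Tr[(\openone-\Pi)\Xi]\leq\beta_n:=g_n\big(2^{-c_1\ell}+2^{-bn}\big).
\end{equation}
Since $\Pi$ has rank one, $\Pi\Xi\Pi=\Pi\otimes\Xi'$ with $\Xi'\leq\Xi^R$ and $\Tr[\Xi^R-\Xi']\leq\beta_n$. The gentle measurement lemma gives $\nrm{\Xi-\Pi\Xi\Pi}_1\leq2\sqrt{\beta_n}$, and hence $\Vert\Xi-\Pi\otimes\Xi^R\Vert_1\leq2\sqrt{\beta_n}+\beta_n$. Applying $\mathcal P_n$ and Proposition~\ref{prop:bipartite}(ii), we arrive at
\begin{equation}
\nrm{\Lambda_n-\Lambda_n^T}_\diamond\leq2\sqrt{\beta_n}+\beta_n+2^{-c_2n}.
\end{equation}
The right-hand side is exponentially small, because $g_n$ is a polynomial and $\ell\geq n/2$.
\end{proof}

\section{Conclusions}

We have determined the conversion rate between arbitrary multipartite states under asymptotically entanglement-nonincreasing operations, for every tolerated error. The rate is fixed by the regularized relative entropies of entanglement across the cuts, and analogous formulas hold for the squashed entanglement and the entanglement of formation. At the level of these rates, $N$-party entanglement consists of $2^{N-1}-1$ independent resources, each with an explicit $N$-qubit unit.

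For pure states, the same rates are reached by channels that LOCC can reproduce across every cut with exponential accuracy. Bennett \emph{et al.}~\cite{BPRST} asked for a notion of asymptotic conversion under which pure states with equal entropies are equivalent, and~\cite{Streltsov} provided one in terms of an entanglement measure. Theorem~\ref{thm:cut} provides one that refers only to bipartite LOCC protocols.

Two questions are not settled here. When both states are mixed, the bounds in Eq.~(\ref{eq:cut}) need not coincide, and we do not know whether the upper one is always attained. We also do not determine the rates at vanishing error for operations that are asymptotically non-entangling across all cuts. Such operations place much stronger demands on the test than Eq.~(\ref{eq:certify}) does.

\end{document}
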